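\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}

\title[An energy identity on star graphs]{An energy identity for the cubic focusing NLS \\ on star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Adami, Cacciapuoti, Finco and Noja: on the three-edge star graph with a Kirchhoff vertex, the cubic focusing NLS energy at mass $M$ has infimum $-M^3/96$, and no state attains it. Covering the graph twice by three lines and completing a square on each line, we write $E+M^3/96$ as a sum of nonnegative terms that cannot all vanish. Neither rearrangements nor any minimization theorem on the line or halfline is needed.
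\end{abstract}

\maketitle

\section{Introduction}

A ground state of the focusing nonlinear Schr\"odinger (NLS) equation is a minimizer of the energy among states of given mass. On the line, the ground states of the cubic equation are the solitons, whose energy at mass $M$ is $-M^3/96$. Adami, Cacciapuoti, Finco and Noja \cite{ACFN} discovered that attaching a third halfline leaves this infimum unchanged but removes every minimizer.

Their proof starts from the solutions of two minimization problems, one on the line and one on the halfline. It selects the edge of least mass, replaces the given state by a half soliton and a soliton matched at the vertex, and then minimizes over the resulting one-parameter family. The other approach we know is by symmetric rearrangement, used on star graphs in \cite{ACFN2} (see also \cite[Lemma 2.2]{HIIS}) and on general graphs by Adami, Serra and Tilli \cite{AST}. The result of \cite{AST} covers all subcritical powers and many topologies, and is the one quoted in recent work such as \cite{CN}. It rests on a P\'olya--Szeg\H{o} inequality on graphs, with its equality case, and again on the minimization theorem on the line.

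In this note both the lower bound and its strictness are read off from one identity, formula \eqref{main} below. The identity comes from an integration by parts and the fact that each edge lies on exactly two of the three lines contained in the graph. We do not order the edges, modify the state, or solve an auxiliary minimization problem.

Both ingredients have precedents. Writing the cubic NLS energy on the line as a square plus a function of the mass is a Bogomol'nyi argument, which goes back at least to Oh and Rim \cite{OR}; we claim no novelty for Lemma \ref{square}, and we prove it in full. Counting every edge twice is a familiar device for eigenvalue bounds on graphs \cite{Nic,KN,MP}, and it is applied to Gagliardo--Nirenberg inequalities in \cite[Appendix D]{BGM}. Joining one pair of edges into a line is already a step in \cite{ACFN}, and Eulerian graphs are unfolded onto a line in \cite{AST2}. Our minimizing sequence is that of \cite{ACFN}. What we add is the sum over all three pairs of edges and the identity it produces, which we have not seen used for this problem.

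\section{Preliminaries}

\noindent
1. The graph $\G$ consists of three copies of $[0,\infty)$ with their origins identified. A state is a triple $\Psi=(\Psi_1,\Psi_2,\Psi_3)$ of complex-valued functions, and $\|\Psi\|_p^p=\sum_k\|\Psi_k\|_{L^p(\R^+)}^p$. We drop the subscript when $p=2$ and call $\|\Psi\|^2$ the mass. The same notation is used on $\R$.

\medskip\noindent
2. The energy space is the form domain of the Kirchhoff Laplacian,
\[
H^1(\G)=\{\Psi:\ \Psi_k\in H^1(\R^+),\ \ \Psi_1(0)=\Psi_2(0)=\Psi_3(0)\},
\]
and $\Psi(0)$ denotes the common value at the vertex. (Continuity is left implicit in the definition of $H^1(\G)$ in \cite{ACFN}. It is used in the proof there, and it is necessary: half a soliton on one edge, extended by zero, would have energy $-M^3/24$.) The energies on the graph and on the line are
\[
E(\Psi)=\frac12\|\Psi'\|^2-\frac14\|\Psi\|_4^4,\qquad
E_\R(\psi)=\frac12\|\psi'\|^2-\frac14\|\psi\|_4^4 .
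\]

\medskip\noindent
3. On the line, the energy is a square up to a function of the mass.

\begin{lemma}\label{square}
Let $\psi\in H^1(\R)$ have mass $\mu$, and set $w(x)=\frac12\int_{-\infty}^x|\psi|^2-\frac{\mu}{4}$. Then
\begin{equation}\label{line}
E_\R(\psi)+\frac{\mu^3}{96}=\frac12\|\psi'+w\psi\|^2 .
\end{equation}
If $\psi(0)=0$ and $\psi\not\equiv0$, the right-hand side is positive.
\end{lemma}

\begin{proof}
We have $w'=\frac12|\psi|^2$, $w(\pm\infty)=\pm\mu/4$ and $\psi(\pm\infty)=0$. Expanding the square and integrating the middle term by parts,
\begin{align*}
\|\psi'+w\psi\|^2
&=\|\psi'\|^2+\int_\R w\,(|\psi|^2)'+2\int_\R w^2w'\\
&=\|\psi'\|^2-\frac12\|\psi\|_4^4+\frac{\mu^3}{48},
\end{align*}
which is \eqref{line}. If the square vanishes, then $\psi(x)=\psi(0)\exp(-\int_0^xw)$, so $\psi(0)=0$ forces $\psi\equiv0$.
\end{proof}

\noindent
4. The soliton
\[
\varphi_m(x)=\frac{m}{2\sqrt2}\sech\frac{mx}{4},\qquad m>0,
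\]
satisfies $\int_{-\infty}^x\varphi_m^2=\frac m2\left(1+\tanh\frac{mx}4\right)$. Hence its mass is $m$, and for it $w=\frac m4\tanh\frac{mx}{4}=-\varphi_m'/\varphi_m$. By \eqref{line},
\begin{equation}\label{soliton}
E_\R(\varphi_m)=-\frac{m^3}{96}.
\end{equation}

\section{Results}

The statement involves the following states, introduced in \cite{ACFN}.

\begin{definition}
A \emph{sesquisoliton} is a state
\[
\Phi^a_{m_1,m_2}=\bigl(\varphi_{2m_1},\ \varphi_{m_2}(\cdot-a),\ \varphi_{m_2}(\cdot+a)\bigr),
\]
each component being restricted to $[0,\infty)$, where $m_1,m_2>0$, $a\ge0$ and
\begin{equation}\label{match}
m_1=\frac{m_2}{2}\sech\frac{m_2a}{4}.
\end{equation}
The set of sesquisolitons of mass $M$ is denoted by $\mathcal S_M$.
\end{definition}

Condition \eqref{match} expresses continuity at the vertex, so $\mathcal S_M\subset H^1(\G)$.

\begin{theorem}[{\cite{ACFN}}]\label{result}
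Let $M>0$. Every $\Psi\in H^1(\G)$ of mass $M$ satisfies
\[
E(\Psi)>\inf_{\Phi\in H^1(\G),\ \|\Phi\|^2=M}E(\Phi)=\inf_{\Phi\in\mathcal S_M}E(\Phi)=-\frac{M^3}{96}.
\]
\end{theorem}

\begin{proof}
For $k=1,2,3$, with indices taken modulo $3$, define
\[
\psi_k(x)=\begin{cases}\Psi_k(-x), & x\le0,\\ \Psi_{k+1}(x), & x\ge0.\end{cases}
\]
Continuity at the vertex gives $\psi_k\in H^1(\R)$. Let $\mu_k\le M$ be the mass of $\psi_k$, and let $w_k$ be the function associated with $\psi_k$ in Lemma \ref{square}. Each edge is used twice, so
\[
\sum_k\mu_k=2M,\qquad \sum_kE_\R(\psi_k)=2E(\Psi).
\]
Summing \eqref{line} over $k$ and writing $2M^3=\sum_kM^2\mu_k$, we obtain
\begin{equation}\label{main}
\boxed{\;E(\Psi)+\frac{M^3}{96}
=\frac14\sum_k\|\psi_k'+w_k\psi_k\|^2+\frac1{192}\sum_k\mu_k\,(M^2-\mu_k^2).\;}
\end{equation}
Every term on the right is nonnegative. If $\Psi(0)=0$, the first sum is positive by Lemma \ref{square}, since some $\psi_k$ is not identically zero. If $\Psi(0)\ne0$, every edge carries positive mass, so $0<\mu_k<M$ and the second sum is positive. In both cases $E(\Psi)>-M^3/96$.

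It remains to approach this value within $\mathcal S_M$. Take $0<m_1\le M/3$ and $m_2=M-m_1$. Since $0<2m_1/m_2\le1$, equation \eqref{match} has a solution $a\ge0$. The first component of $\Phi^a_{m_1,m_2}$ is half of the even function $\varphi_{2m_1}$, and the other two join to form a translate of $\varphi_{m_2}$. Its mass is therefore $M$, and by \eqref{soliton}
\begin{equation}\label{curve}
E(\Phi^a_{m_1,m_2})=-\frac{m_1^3}{24}-\frac{(M-m_1)^3}{96}.
\end{equation}
This tends to $-M^3/96$ as $m_1\to0^+$.
\end{proof}

The saddle point found in \cite{ACFN} can be recovered from the same formulas.

\begin{cor}
The state $\Phi_*=\Phi^0_{M/3,2M/3}$ is a saddle point of $E$ at mass $M$: it is a constrained critical point, a strict maximum along one curve of states of mass $M$, and a strict minimum along another.
\end{cor}

\begin{proof}
Each component of $\Phi_*$ equals $\varphi=\varphi_{2M/3}$, which satisfies $\varphi'(0)=0$ and $-\varphi''-\varphi^3+\frac{M^2}{36}\varphi=0$. Hence $\Phi_*$ is a constrained critical point.

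The derivative of \eqref{curve} with respect to $m_1$ is $\bigl((M-m_1)^2-4m_1^2\bigr)/32$, which is positive for $0<m_1<M/3$. Thus $E$ has a strict maximum at $\Phi_*$ along the curve $\mathcal S_M$, continued past $\Phi_*$ by exchanging the second and third edges.

For states of mass $M$ with three equal components, every $\mu_k$ equals $2M/3$. The second sum in \eqref{main} is then constant, and the first vanishes at $\Phi_*$, so $\Phi_*$ minimizes $E$ among these states. They include the curve $\lambda\mapsto\sqrt\lambda\,\Phi_*(\lambda\,\cdot)$, $\lambda>0$. On this curve $E$ is a quadratic polynomial in $\lambda$ with positive leading coefficient, so the minimum at $\lambda=1$ is strict.
\end{proof}

The proof of Theorem \ref{result} also applies to a star with any number $N\ge3$ of edges. With indices taken modulo $N$, each edge is still used twice, so \eqref{main} and the two cases after it are unchanged. To approach the infimum, place the half soliton of mass $m_1$ on each of $N-2$ edges, take $m_2=M-(N-2)m_1$, and let $m_1\to0^+$.

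\end{document}
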